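\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ai}{Ai}

\title[The peaks of a Cohen-Macaulay $f$-vector]{The maximum number of peaks of a Cohen-Macaulay $f$-vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification.} Primary: 05E40; Secondary: 13F55, 05E45, 05A20, 33C45.\\\indent
{\em Key words and phrases.} Cohen-Macaulay complex; Unimodality; Roller Coaster Theorem; Flag complex; Discrete moment problem; Meixner polynomial}

\begin{document}

\begin{abstract}
Pastine and Zanello proved that the $f$-vector of a Cohen-Macaulay complex can have any number $N\ge 2$ of peaks, by a construction in dimension $3\cdot 2^N-4$. We determine, for every $N$, exactly in which dimensions $N$ peaks can occur.

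We first show that $N$ peaks are possible in dimension $e$ if and only if the last $2N-1$ face numbers can be put in every order, even by flag, balanced, vertex-decomposable complexes, and we give an extremal formula for the least such $e$. We then prove that the maximum number of peaks in dimension $e$ is $e/6+(\omega/3)e^{1/3}+O(1)$, where $-\omega=-2.338\ldots$ is the largest zero of the Airy function. In particular, the Roller Coaster Theorem holds on the last third of a Cohen-Macaulay $f$-vector, and the fraction $1/3$ is optimal.
\end{abstract}

\maketitle

\section{Introduction and preliminary results}

The $f$-vectors of Cohen-Macaulay complexes were characterized by R. Stanley \cite{St1}. His conditions are stated in terms of the $h$-vector, and it is not easy to read from them how the face numbers themselves can rise and fall. Stanley observed that unimodality may fail, and A. Bj\"orner \cite{Bj} showed that it may fail even for simplicial polytopes. A. Pastine and F. Zanello (\cite{PZ}, Theorem 2.1) then constructed, for each $N\ge 2$, a Cohen-Macaulay $f$-vector with exactly $N$ peaks. Their complex has dimension $3\cdot 2^N-4$, which amounts to about $\log_2 e$ peaks in dimension $e$.

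In this paper we prove the optimal form of their theorem. There are two main results: 1) For every $N\ge 2$, a Cohen-Macaulay $f$-vector of dimension $e$ with $N$ peaks exists if and only if $e\ge e_N$, where $e_N$ is given by an explicit extremal formula. Moreover, as soon as $N$ peaks can occur anywhere, the last $2N-1$ entries can be ordered arbitrarily (Theorem \ref{main}). 2) We have $e_N\le 6N-6$ for all $N$, and the maximum number of peaks in dimension $e$ is
$$\frac e6+\frac{\omega}{3}\,e^{1/3}+O(1),$$
where $-\omega=-2.338\ldots$ is the largest zero of the Airy function $\Ai$ (Theorem \ref{growth}).

We now fix the terminology, referring to \cite{St3} for background. The \emph{$f$-vector} of an $e$-dimensional simplicial complex $\Delta$ is $f=(f_{-1}=1,f_0,\dots,f_e)$, where $f_i$ is the number of $i$-dimensional faces. We always write $d=e+1$. The \emph{$h$-vector} $(h_0=1,h_1,\dots,h_d)$ of $\Delta$ is defined by
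\begin{equation}\label{hf}
f_{e-j}=\sum_{m=0}^{d}\binom mj h_{d-m},\qquad j=0,1,\dots,d.
\end{equation}
The complex is \emph{Cohen-Macaulay} (over a fixed field) if its Stanley-Reisner ring is. It is \emph{flag} if its minimal nonfaces have two elements, and \emph{balanced} if its graph can be properly colored with $d$ colors. \emph{Vertex-decomposable} complexes are understood to be pure; they are shellable, hence Cohen-Macaulay over every field.

A \emph{peak} of a vector is a maximal block of equal consecutive entries that is larger than each entry adjacent to it. Thus $(g_0,\dots,g_d)$ has at least $r+1$ peaks if and only if
\begin{equation}\label{peaks}
g_{x_0}>g_{x_1}<g_{x_2}>g_{x_3}<\dots<g_{x_{2r}}
\end{equation}
for some $x_0<x_1<\dots<x_{2r}$.

We need two known results on $h$-vectors. List the monomials of each degree in $y_1,y_2,\dots$ in reverse lexicographic order, so that, for every $\nu$, those in $y_1,\dots,y_\nu$ come before all the others.

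\begin{lemma}\label{mac}
Let $(h_0,\dots,h_d)$ be the $h$-vector of a Cohen-Macaulay complex. Then each $h_i$ is nonnegative, and the set consisting of the first $h_i$ monomials of degree $i$, for $i=0,\dots,d$, is closed under taking divisors.
\end{lemma}

\begin{proof}
This is due to Macaulay and Stanley; see \cite{St1}, and \cite{St3}, Sections II.2 and II.3.
\end{proof}

\begin{lemma}\label{cn}
Let $\Gamma$ be a flag complex whose graph can be properly colored with at most $d$ colors. Then there is a flag, balanced, vertex-decomposable complex of dimension $d-1$ with $h_i=f_{i-1}(\Gamma)$ for $i=0,\dots,d$.
\end{lemma}

\begin{proof}
This is the clique-whiskering construction of D. Cook and U. Nagel (\cite{CN}, Section 3).
\end{proof}

\section{Nonunimodality in the smallest possible dimension}

In this section we find all the dimensions in which a Cohen-Macaulay $f$-vector can have $N$ peaks.

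For pure complexes, the corresponding picture is known. The first half of a pure $f$-vector increases, while peaks can be prescribed in its second half (\cite{PZ}, Theorem 2.2), so about $e/4$ peaks are possible. More is true: the second half can be put in any order, even for pure flag complexes. This is the Roller Coaster Theorem, conjectured by T.S. Michael and W. Traves \cite{MT} and proved by J. Cutler and L. Pebody \cite{CP}, after partial results of P. Matchett \cite{Mat}. The proofs of both theorems use disjoint unions, which are not Cohen-Macaulay in positive dimension. We borrow from this line of work the idea of realizing a vector only approximately and up to scaling.

Let $\mathbb N=\{0,1,2,\dots\}$. For a real polynomial $Q$ in the variable $m$, set
$$\E(Q)=\sum_{m\in\mathbb N}\frac{Q(m)}{2^{m+1}}.$$
If $R\ne0$ is nonnegative on $\mathbb N$, then $\E(R)>0$, and we put $\mu(R)=\E(mR)/\E(R)$. This applies to all polynomials
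\begin{equation}\label{R}
R=m\prod_{i=1}^{N-2}(m-a_i)(m-a_i-1),\qquad a_1,\dots,a_{N-2}\text{ positive integers}.
\end{equation}
For $N\ge2$, define
$$e_N=1+\max_R\,\lfloor\mu(R)\rfloor,$$
where $R$ ranges over the polynomials (\ref{R}). We will see in Lemma \ref{quad} that the maximum exists and that $e_N\ge 2N-2$. The first values are $e_2=4$, $e_3=8$ and $e_4=12$ (Example \ref{ex}).

\begin{theorem}\label{main}
For any integers $N\ge2$ and $e\ge 0$, the following are equivalent:
\begin{enumerate}
\item[(i)] Some $e$-dimensional Cohen-Macaulay complex has an $f$-vector with at least $N$ peaks.
\item[(ii)] $e\ge e_N$.
\item[(iii)] $e\ge 2N-2$, and for every ordering $i_1,\dots,i_{2N-1}$ of $\{e-2N+2,\dots,e\}$ there is an $e$-dimensional flag, balanced, vertex-decomposable complex with
$$f_{i_1}<f_{i_2}<\dots<f_{i_{2N-1}}.$$
\item[(iv)] Some $e$-dimensional flag, balanced, vertex-decomposable complex has an $f$-vector with exactly $N$ peaks.
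\end{enumerate}
\end{theorem}

The proof has three steps. We first replace the $f$-vectors by a polyhedral cone, with no loss in the dimension. The main step is then to show that, inside this cone, peaks of arbitrary heights and positions can be levelled and moved next to one another. Finally, we decide when the levelled vector is attainable.

Throughout, $r=N-1$. A \emph{weight} is a finitely supported sequence $w=(w_m)_{m\in\mathbb N}$ of nonnegative real numbers, and $W_n$ is the set of weights supported in $\{0,\dots,n\}$. We write
$$\widehat w_j=\sum_m\binom mj w_m,\qquad\text{that is,}\qquad \sum_j\widehat w_jt^j=\sum_mw_m(1+t)^m.$$
A \emph{zigzag} of a sequence $g$ is a tuple $x=(x_1<\dots<x_{2r})$ such that
$$g_{x_1}<g_{x_2}>g_{x_3}<\dots<g_{x_{2r}}.$$

\begin{lemma}\label{real}
For every $w\in W_e$ there are $e$-dimensional flag, balanced, vertex-decomposable complexes $\Delta_T$ such that $f_{e-j}(\Delta_T)/T\to\widehat w_j$ as $T\to\infty$, for $j=0,\dots,d$.
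\end{lemma}

\begin{proof}
For $i=1,\dots,d$, take the clique complex of the complete $i$-partite graph with parts of size $\lceil(Tw_{d-i})^{1/i}\rceil$. The disjoint union $\Gamma$ of these complexes is flag and $d$-colorable, and $f_{i-1}(\Gamma)=Tw_{d-i}+o(T)$ for $0\le i\le d$. Now apply Lemma \ref{cn} and formula (\ref{hf}).
\end{proof}

Conversely, formula (\ref{hf}) associates to a Cohen-Macaulay complex a weight in $W_{e+1}$. The next lemma replaces it by a weight in $W_e$.

\begin{lemma}\label{red}
If an $e$-dimensional Cohen-Macaulay complex has an $f$-vector with at least $N$ peaks, then there is $w'\in W_e$ such that $\widehat{w'}$ has a zigzag with $x_1\ge1$.
\end{lemma}

\begin{proof}
Let $w\in W_d$ be given by $w_m=h_{d-m}$. Then $g=\widehat w$ satisfies (\ref{peaks}) for some $x_0<\dots<x_{2r}\le d$. In fact $x_{2r}<d$, since $g_d=f_{-1}=1$.

If $x_1\ge2$, take $w'_m=\sum_{l>m}w_l$. Then $w'\in W_e$ and $\widehat{w'}_j=\widehat w_{j+1}$, so $(x_1-1,\dots,x_{2r}-1)$ is the required zigzag.

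Suppose $x_1=1$. Then $\widehat w_0>\widehat w_1$, which means that
\begin{equation}\label{top}
h_d>\sum_{l=0}^{d-2}(d-1-l)h_l.
\end{equation}
We claim that $h_i\ge\binom di$ for $2\le i\le d$. Otherwise, $h_i<\binom{d-2+i}{i}$ for some such $i$. In the set of Lemma \ref{mac}, the monomials of degree $i$, and therefore those of degree $d$, then involve only $y_1,\dots,y_{d-1}$. Let $h'_l$ count the monomials of degree $l$ of that set which involve only these variables, so $h_l'\le h_l$ and $h'_d=h_d$. Count the pairs $(M,y_\nu M)$ of such monomials with $\deg M=l$, each with multiplicity the exponent of $y_\nu$ in $y_\nu M$. This gives $(l+1)h'_{l+1}\le(l+d-1)h'_l$, so $h'_l/\binom{d-2+l}{l}$ is nonincreasing. Hence
$$\sum_{l=0}^{d-2}(d-1-l)h_l\ \ge\ \frac{h_d}{\binom{2d-2}{d}}\sum_{l=0}^{d-2}(d-1-l)\binom{d-2+l}{l}=\frac{h_d}{\binom{2d-2}{d}}\binom{2d-2}{d-2}=h_d,$$
contrary to (\ref{top}).

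By the claim, $w'_m=w_m-(-1)^{d-m}\binom dm$ defines a weight in $W_e$. We have subtracted $t^d$ from $\sum_j\widehat w_jt^j$, so $\widehat{w'}_j=\widehat w_j$ for $j<d$, and $(x_1,\dots,x_{2r})$ is a zigzag of $\widehat{w'}$.
\end{proof}

Consider the convex cones $C(n,k)=\{(\widehat w_0,\dots,\widehat w_k):w\in W_n\}$ and $C(\infty,k)=\bigcup_nC(n,k)$ in $\mathbb R^{k+1}$, and let $\one=(1,\dots,1)$.

\begin{lemma}\label{dual}
The point $\one$ is interior to $C(n,k)$ if and only if $\E(Q)>0$ for every nonzero polynomial $Q$ of degree at most $k$ that is nonnegative on $\{0,\dots,n\}$. It is always interior to $C(\infty,k)$.
\end{lemma}

\begin{proof}
A point is interior to a convex cone if and only if every nonzero linear form that is nonnegative on the cone is positive at that point. Identify the form with coefficients $c_0,\dots,c_k$ with $Q=\sum_jc_j\binom mj$. Its value at $\widehat w$ is $\sum_mw_mQ(m)$. Its value at $\one$ is $\E(Q)$, by the case $z=1$ of
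\begin{equation}\label{geo}
\sum_{m\in\mathbb N}\binom mj\Big(\frac z2\Big)^{m+1}=\Big(\frac z{2-z}\Big)^{j+1}.
\end{equation}
Both statements follow.
\end{proof}

Call a weight \emph{sparse} if its support does not contain $r+1$ integers no two of which are consecutive. The next lemma is a discrete version of the classical Markov-Krein theorem \cite{KS}. For the role of consecutive pairs in discrete moment problems, see A. Pr\'ekopa \cite{Pr} and also \cite{IKLS}. We include a proof of the form that we need.

\begin{lemma}\label{krein}
Let $b$ be a weight, let $j_0<\dots<j_{2r}$ be in $\mathbb N$, and let $0\le s\le 2r$. Then there is a sparse weight $u$ such that $\widehat u_{j_i}=\widehat b_{j_i}$ for $i\ne s$, and $(-1)^s(\widehat b_{j_s}-\widehat u_{j_s})\ge0$.
\end{lemma}

\begin{proof}
The entries $b_m$ with $m<j_0$ play no role, so we may assume that $b$ is supported in an interval $\{j_0,\dots,M\}$. Let $A$ be the matrix with entries $\binom m{j_i}$, for $0\le i\le 2r$ and $j_0\le m\le M$. All minors of $A$ are nonnegative \cite{GV}. By Whitney's density theorem (see \cite{Pi}, Chapter 2), $A$ is a limit of matrices $B$ all of whose minors are positive.

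For such a $B$, let $u$ minimize $(-1)^s(Bu)_s$ on the compact set of all $u\ge0$ with $(Bu)_i=(Bb)_i$ for $i\neq s$. This set contains $b$, so $(-1)^s(Bb-Bu)_s\ge0$. If $u$ is not sparse, there are $m_0<m_1<\dots<m_{2r}$ with $u_{m_l}>0$ for all even $l$. Let $v$ be the vector supported on these indices with $(Bv)_s=(-1)^s$ and $(Bv)_i=0$ for $i\ne s$. By Cramer's rule, $v_{m_l}$ has sign $(-1)^l$. Then $u-\varepsilon v$ contradicts the minimality of $u$, for small $\varepsilon>0$. Thus $u$ is sparse.

Now let $B\to A$. The vectors $u$ stay bounded, because $(Bu)_0\le(Bb)_0$ and row $0$ of $A$ is positive. Any limit point is sparse and has the required properties.
\end{proof}

Next we compare two weights. The argument is a form of the variation diminishing property of totally nonnegative matrices (see \cite{Pi}), applied to a quotient.

\begin{lemma}\label{lap}
Let $w\in W_n$ and let $u$ be a sparse weight. If the sequence $\widehat w_j/\widehat u_j$, defined where $\widehat u_j>0$, has a zigzag, then $u\in W_n$.
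\end{lemma}

\begin{proof}
Consider sequences $(p_i)$ of vectors in the closed first quadrant of the plane. Each nonzero vector has a slope in $[0,\infty]$. By Horner's scheme, the sequence $((\widehat u_i,\widehat w_i))_i$ is obtained from $((u_i,w_i))_i$ by finitely many steps, each of which replaces a single $p_i$ by $p_i+p_{i+1}$.

We show that if the slopes have a zigzag after such a step, they had one before it. This is clear unless the zigzag uses the index $i$. Suppose that $i$ is one of its high positions; the other case is symmetric. At least one of $p_i$ and $p_{i+1}$ is nonzero and has slope no less than that of $p_i+p_{i+1}$. If $p_i$ has this property, keep the same zigzag. If $p_{i+1}$ has it, then $i+1$ is not in the zigzag, since it would be the next low position. So we may replace $i$ by $i+1$.

Hence the slopes of the vectors $(u_m,w_m)$ have a zigzag $m_1<\dots<m_{2r}$. The low slopes are finite, so $u$ is positive at $m_1,m_3,\dots,m_{2r-1}$. The last slope is positive, so $w_{m_{2r}}>0$ and $m_{2r}\le n$. Since $u$ is sparse, it vanishes at every $m>m_{2r}$.
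\end{proof}

We can now carry out the main step.

\begin{lemma}\label{move}
If $\widehat w$ has a zigzag $x$ with $x_1\ge1$ for some $w\in W_n$, then $\one$ is interior to $C(n,2r)$.
\end{lemma}

\begin{proof}
Choose such a pair $(w,x)$ with $x_1+\dots+x_{2r}$ minimal, and let $k=x_{2r}$. By Lemma \ref{dual}, there is a neighborhood $U\subseteq C(\infty,k)$ of $\one$, consisting of positive vectors, such that $x$ is a zigzag of $(\widehat w_j/g_j)_j$ for all $g\in U$.

Let $g\in U$, let $j\in\{0,\dots,k\}$ be different from all the $x_l$, and let $s$ be the number of $x_l$ smaller than $j$. Apply Lemma \ref{krein} to a weight realizing $g$ and to the indices $x_1,\dots,x_{2r},j$, listed in increasing order. We get a sparse weight $u$ with
\begin{equation}\label{step}
\widehat u_{x_l}=g_{x_l}\quad(1\le l\le 2r),\qquad(-1)^s(g_j-\widehat u_j)\ge0.
\end{equation}
By Lemma \ref{lap}, $u\in W_n$.

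Suppose that $x\neq(1,\dots,2r)$, and let $i$ be the first index with $x_i>i$. Take $j=x_i-1$, so that $s=i-1$, and let $x'$ be obtained from $x$ by replacing $x_i$ with $j$. Choose $g\in U$ with $g_{x'_l}=1+(-1)^l\varepsilon$ for all $l$, where $\varepsilon>0$. Then (\ref{step}) gives $(-1)^l(\widehat u_{x'_l}-1)\ge\varepsilon$ for all $l$, including $l=i$. So $x'$ is a zigzag of $\widehat u$ with $x_1'\ge1$, which contradicts minimality.

Therefore $x=(1,\dots,2r)$ and $k=2r$. Take $j=0$ and any $g\in U$. By (\ref{step}), $\widehat u_0\le g_0$. Increasing $u_0$ changes only $\widehat u_0$, so $g\in C(n,2r)$. Thus $U\subseteq C(n,2r)$.
\end{proof}

\begin{lemma}\label{quad}
There are positive integers $a_1,\dots,a_r$, with $a_{i+1}\ge a_i+2$, and a weight $u$, supported in $\{0\}\cup\bigcup_i\{a_i,a_i+1\}$ and positive at $0,a_1,\dots,a_r$, such that
\begin{equation}\label{q}
\E(Q)=\sum_mu_mQ(m)\qquad\text{whenever }\deg Q\le 2r.
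\end{equation}
Moreover, $e_N=a_r+1\ge 2r$, and:
\begin{enumerate}
\item[(a)] $\one$ is interior to $C(n,2r)$ if and only if $n\ge e_N$;
\item[(b)] $\mu(R)<e_N$ for every $R\neq0$ of degree at most $2r-1$ that is nonnegative on $\mathbb N$;
\item[(c)] $\mu(R^*)\ge e_N-1$, where $R^*=m\prod_{i=1}^{r-1}(m-a_i)(m-a_i-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{dual}, some weight $b$ has $\widehat b_0=\dots=\widehat b_{2r}=1$. Apply Lemma \ref{krein} with $j_i=i$ and $s=0$, and then increase $u_0$ until $\widehat u_0=1$. The resulting weight satisfies (\ref{q}).

Let $a_1$ be the least positive point of its support, let $a_2$ be the least one exceeding $a_1+1$, and so on. By sparseness, this produces at most $r$ numbers. The product $\Pi=\prod_i(m-a_i)(m-a_i-1)$ is nonnegative on $\mathbb N$. If there were fewer than $r$ numbers, (\ref{q}) would give $\E(m\Pi)=0$, which is impossible. Also $u_0\Pi(0)=\E(\Pi)>0$, so $u_0>0$.

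It remains to prove (a), (b) and (c) with $a_r+1$ in place of $e_N$, because the last two then imply $e_N=a_r+1$. The polynomial $Q=(a_r-m)R^*$ is nonnegative on $\{0,\dots,a_r\}$, and $\E(Q)\le0$ by (\ref{q}). This gives (c) and, by Lemma \ref{dual}, the ``only if'' part of (a).

Now let $n\ge a_r+1$. Suppose that $Q\ne0$ has degree at most $2r$, is nonnegative on $\{0,\dots,n\}$, and satisfies $\E(Q)\le0$. Then $Q(m_0)<0$ for some integer $m_0>n$. By (\ref{q}), $Q$ vanishes at $0,a_1,\dots,a_r$. Consider the divided difference of the polynomial $Q/m$ at the $2r+1$ points
$$a_1<a_1+1<\dots<a_r<a_r+1<m_0.$$
It is zero, since $\deg(Q/m)<2r$. On the other hand, the values at the $a_i$ are zero, those at the $a_i+1$ are nonnegative and have negative coefficients, and the value at $m_0$ is negative and has a positive coefficient. This contradiction shows that $\E(Q)>0$, which completes (a). Taking $Q=(a_r+1-m)R$ gives (b).
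\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each of (iii) and (iv) implies (i), and (i) implies (ii) by Lemmas \ref{red}, \ref{move} and \ref{quad}(a).

Assume (ii). By Lemma \ref{quad}, $e\ge 2r$ and $\one$ is interior to $C(e,2r)$. So the numbers $\widehat w_0,\dots,\widehat w_{2r}$ occur in every strict order as $w$ ranges over $W_e$, and (iii) follows from Lemma \ref{real}.

For (iv), consider the distinct hyperplanes $\widehat w_j=\widehat w_{j+1}$, for $0\le j<e$, in the interior of $W_e$. Off these hyperplanes, the number of peaks of $(\widehat w_0,\dots,\widehat w_d)$ is locally constant. It equals $1$ when $w_m=\varepsilon^m$ for $m\le e$ with $\varepsilon$ small, and we have just seen that it is at least $N$ on some open set. A generic segment between these two regions crosses one hyperplane at a time, and each crossing changes the number of peaks by at most one. So some $w$ on it, off the hyperplanes, gives exactly $N$ peaks. As $\widehat w_e>0=\widehat w_d$, no two consecutive entries are equal, and Lemma \ref{real} yields (iv).
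\end{proof}

\section{The growth of the number of peaks}

Let $P(e)$ be the maximum number of peaks of the $f$-vector of an $e$-dimensional Cohen-Macaulay complex. In this section we compute $e_N$, and hence $P(e)$, up to a bounded error.

A sum of well separated binomial bumps would give only on the order of $\sqrt e$ peaks. That overlapping bumps can do much better was shown, for Gaussian mixtures, by N. Kashyap and M. Krishnapur \cite{KK}. In our setting the truth is as follows.

\begin{theorem}\label{growth}
For all $N\ge2$ we have $e_N\le 6N-6$, and thus $P(e)\ge\lfloor e/6\rfloor+1$ for all $e$. If $-\omega$ is the largest zero of the Airy function, then
$$e_N=6N-\omega(48N)^{1/3}+O(1)\qquad\text{and}\qquad P(e)=\frac e6+\frac\omega3\,e^{1/3}+O(1).$$
\end{theorem}

Together with Theorem \ref{main}, this gives the Cohen-Macaulay analog of the Roller Coaster Theorem. The last $2P(e)-1\ge2\lfloor e/6\rfloor+1$ face numbers can be put in any order. No set of $2P(e)+1$ face numbers, consecutive or not, has this property, since one of its orders produces $P(e)+1$ peaks. So the largest set of positions on which all orders occur has size $e/3+(2\omega/3)e^{1/3}+O(1)$.

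We will compare $e_N$ with the largest zero of a Meixner polynomial. For an integer $\alpha\ge1$, define an inner product on polynomials by $\langle p,q\rangle=\E\big(\binom m\alpha pq\big)$, and define polynomials $M_i$ of degree $i$ by
$$G(m,t)=\sum_{i\ge0}M_i(m)t^i=(1+2t)^{m-\alpha}(1+t)^{-m-1},\qquad M_{-1}=0.$$
Up to normalization, these are the Meixner polynomials in $m-\alpha$ with parameters $\alpha+1$ and $1/2$ (\cite{KLS}, Section 9.10). Summing a binomial series gives $\langle G(\cdot,s),G(\cdot,t)\rangle=(1-2st)^{-\alpha-1}$. So the $M_i$ are orthogonal, with $\|M_i\|^2=2^i\binom{\alpha+i}i$. Differentiating $G$ in $t$ gives
$$mM_i=(i+1)M_{i+1}+(2\alpha+1+3i)M_i+2(\alpha+i)M_{i-1}.$$
Hence the orthonormal polynomials $\varphi_i=M_i/\|M_i\|$ satisfy
\begin{equation}\label{rec}
m\varphi_i=c_{i+1}\varphi_{i+1}+\beta_i\varphi_i+c_i\varphi_{i-1},\qquad\beta_i=2\alpha+1+3i,\quad c_i=\sqrt{2i(\alpha+i)}.
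\end{equation}
Expanding $G(\alpha,t)$ and $G(\alpha+1,t)$, we find
\begin{equation}\label{val}
M_i(\alpha+1)=\frac{\alpha+1-i}{\alpha+1}\,M_i(\alpha),\qquad M_i(\alpha)\ne0.
\end{equation}
Finally, the identity $(1+2t)G(m-1,t)=(1+t)G(m,t)$ says that
\begin{equation}\label{shift}
(M_i+2M_{i-1})(m-1)=(M_i+M_{i-1})(m).
\end{equation}

We first show that a third of the roots of the polynomial $R^*$ of Lemma \ref{quad} are as small as they can be.

\begin{lemma}\label{sat}
In Lemma \ref{quad}, $a_i=2i-1$ for all $i\le\lfloor r/3\rfloor$.
\end{lemma}

\begin{proof}
Suppose that $a_l=2l-1$ for all $l\le i$, where $i\ge0$ and $3i+3\le r$. Put $\alpha=2i+1$ and $q=r-i$. Then $q>\alpha+1$, so by (\ref{val}) the polynomial $M_q$ has a zero $\theta$ with $\alpha<\theta<\alpha+1$. The polynomial
$$Q=\binom m\alpha\frac{M_q(m)^2}{m-\theta}$$
has degree $2r$ and is nonnegative on $\mathbb N\setminus\{\alpha\}$. By orthogonality, $\E(Q)=0$. If $a_{i+1}>\alpha$, then $u_\alpha=0$, and (\ref{q}) forces $M_q$ to vanish at the $q$ integers $a_{i+1},\dots,a_r$. Together with $\theta$, these are too many zeros. Hence $a_{i+1}=\alpha=2i+1$.
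\end{proof}

From now on, let
$$\alpha=2\lfloor r/3\rfloor+1,\qquad k=r-\lfloor r/3\rfloor-1.$$
Then $\alpha+2k=2r-1$ and $\alpha-2\le k\le\alpha$. By Lemma \ref{sat},
\begin{equation}\label{Rstar}
R^*=\alpha!\binom m\alpha p(m)p(m-1)
\end{equation}
for a monic polynomial $p$ of degree $k$ with integer roots.

Let $J$ be the symmetric tridiagonal matrix with diagonal $\beta_0,\dots,\beta_k$ and off-diagonal $c_1,\dots,c_k$, and let $\tau$ be its largest eigenvalue. By (\ref{rec}), $\tau$ is the maximum of $\langle q,mq\rangle/\|q\|^2$ over the nonzero $q$ of degree at most $k$; it is also the largest zero of $M_{k+1}$. Airy asymptotics for Meixner polynomials are well known (see e.g. \cite{WW}). As our parameter $\alpha$ grows with the degree, we give a direct proof of the estimate we use.

\begin{lemma}\label{airy}
As $\alpha\to\infty$, we have $\tau=9\alpha-\omega(72\alpha)^{1/3}+O(1)$.
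\end{lemma}

\begin{proof}
We use the following standard facts (\cite{NIST}, Chapter 9). The function $\Ai$ satisfies $\Ai''(\xi)=\xi\Ai(\xi)$, has a simple zero at $-\omega$, is positive on $(-\omega,\infty)$, and is decreasing on $[-1,\infty)$. It and each of its derivatives are $O(\exp(-\xi))$ on $[-\omega,\infty)$.

Put $\tau_0=9\alpha-\omega(72\alpha)^{1/3}$, $\delta=(3/\alpha)^{1/3}$, $\xi_s=s\delta-\omega$ and $v_s=\Ai(\xi_s)$. Index the rows and columns of $J$ by $s=k+1-i\in\{1,\dots,k+1\}$, and let $v$ be the positive vector $(v_1,\dots,v_{k+1})$. Since $v_0=0$ and $c_0=0$, every row satisfies
$$(Jv)_s=\beta_iv_s+c_{i+1}v_{s-1}+c_iv_{s+1}.$$
All estimates below are uniform in $s$. We have $\beta_i=5\alpha-3s+O(1)$. Also $0\le(\alpha+3i)/2-c_i\le(\alpha-i)^2/(2\alpha)$. So, with $\kappa_s=2\alpha-3s/2>0$,
$$\kappa_s-O(1+s^2/\alpha)\le c_i,\,c_{i+1}\le\kappa_s+O(1).$$
By the choice of $\delta$,
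\begin{equation}\label{id}
5\alpha-3s+\kappa_s(2+\delta^2\xi_s)=\tau_0-\frac{9s^2}{2\alpha}+\frac32\,\omega\delta^2s,
\end{equation}
and by Taylor's formula,
\begin{equation}\label{tay}
v_{s-1}+v_{s+1}=(2+\delta^2\xi_s)v_s+O(\delta^4\exp(-s\delta)).
\end{equation}
It follows that $(Jv)_s=\tau_0v_s+O\big((1+s^2\delta^2)\exp(-s\delta)\big)$. Thus $\|Jv-\tau_0v\|^2=O(1/\delta)$ in the Euclidean norm, while $\|v\|^2$ is at least a positive constant times $1/\delta$. So $J$ has an eigenvalue $\tau_0+O(1)$, and $\tau\ge\tau_0-O(1)$.

For the upper bound, we claim that
\begin{equation}\label{ratio}
\frac{v_{s-1}+v_{s+1}}{v_s}\le2+\delta^2\xi_s+\frac{s^2}{\alpha^2}+O(1/\alpha).
\end{equation}
If $\xi_s\le0$, this follows from (\ref{tay}), because $v_s$ is at least a positive constant times $\delta$. If $\xi=\xi_s>0$, let $F(t)=\Ai(\xi+t)+\Ai(\xi-t)$. Then $F'(0)=0$ and
$$F''(t)=\xi F(t)+t\big(\Ai(\xi+t)-\Ai(\xi-t)\big)\le\xi F(t)\qquad(0\le t\le1),$$
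so $F(t)/\cosh(t\sqrt\xi)$ is nonincreasing on $[0,1]$. The left side of (\ref{ratio}) is therefore at most $2\cosh\sqrt x$, where $x=\delta^2\xi\le3s/\alpha\le4$. Since $2\cosh\sqrt x\le2+x+x^2/9$ on $[0,4]$, the claim follows.

By (\ref{id}) and (\ref{ratio}),
$$\frac{(Jv)_s}{v_s}\le\tau_0-\frac{5s^2}{2\alpha}+\frac32\,\omega\delta^2s+O(1)\le\tau_0+O(\alpha\delta^4)+O(1)=\tau_0+O(1).$$
As $J$ has nonnegative entries and $v$ is positive, $\tau$ is at most the largest of these quotients.
\end{proof}

\begin{lemma}\label{comp}
For all sufficiently large $N$, we have $\tau<e_N<\tau+6$.
\end{lemma}

\begin{proof}
The first inequality is Lemma \ref{quad}(b), applied to $R=\binom m\alpha q^2$ with $\deg q\le k$. For the second, let $\lambda=\mu(R^*)$. By Lemma \ref{quad}(c), it suffices to prove that $\lambda\le\tau+14/3$, and we may assume that $\lambda\ge\tau$.

Let $L$ be the linear operator with $LM_i=M_{i-1}$. The polynomial $p$ of (\ref{Rstar}) can be written as $p=y+z$, where $\deg y=k$ and $z=2Ly$. By (\ref{shift}), $p(m-1)=y(m)+z(m)/2$. Thus $4p(m)p(m-1)=3p^2+y^2-z^2$, and the equation $\E((\lambda-m)R^*)=0$ becomes
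\begin{equation}\label{zero}
3\langle p,(\lambda-m)p\rangle+\Omega=0,\qquad\text{where }\ \Omega=\langle y,(\lambda-m)y\rangle-\langle z,(\lambda-m)z\rangle.
\end{equation}

Let $p_i,y_i,z_i$ be the coordinates of $p,y,z$ in the basis $(\varphi_i)$. Then $z_k=0$ and $z_{i-1}=\gamma_iy_i$, where $\gamma_i=\sqrt{2i/(\alpha+i)}$. Note that $\gamma_i\le1$, because $i\le k\le\alpha$. Using (\ref{rec}), $c_i=(\alpha+i)\gamma_i$ and $c_i\gamma_i=2i$, we get
$$\Omega=\sum_{i=0}^k\big((\lambda-\beta_i)(1-\gamma_i^2)-3\gamma_i^2\big)y_i^2-2\sum_{i=1}^k(\alpha-i+2)\gamma_iy_{i-1}y_i.$$
Put $\eta_i=y_{i-1}-\gamma_iy_i$, and substitute $-2\gamma_iy_{i-1}y_i=\eta_i^2-y_{i-1}^2-\gamma_i^2y_i^2$. This gives
$$\Omega\ge2\sum_{i=1}^k\eta_i^2+\sum_{i=0}^kD_iy_i^2,$$
where, writing $s=\alpha-i\ge0$,
$$D_i=\frac{(\lambda-\beta_i)s}{\alpha+i}-(s+5)\gamma_i^2-(s+1)=\frac{s(\lambda-9\alpha-1+6s)}{\alpha+i}-5\gamma_i^2-1.$$
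By Lemma \ref{airy}, $\lambda\ge9\alpha+1-K$ with $0\le K=O(\alpha^{1/3})$. Since $s(6s-K)\ge-K^2/24$, we have $D_i\ge-6-K^2/(24\alpha)\ge-7$ for $N$ large.

Finally, $y_k=p_k$, and $2y_{i-1}=p_{i-1}+\eta_i$ implies $7y_{i-1}^2\le14p_{i-1}^2+2\eta_i^2$ for $1\le i\le k$. Hence $\Omega\ge-14\|p\|^2$. Since $\langle p,mp\rangle\le\tau\|p\|^2$, equation (\ref{zero}) yields $3(\lambda-\tau)\le14$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Let $R$ be as in (\ref{R}), and let $F(z)=\sum_mR(m)(z/2)^{m+1}$. The map $\zeta=(2z-1)/(2-z)$ sends the unit circle onto itself, and it has value $1$ and derivative $3$ at $z=1$. Since $z/(2-z)=(1+2\zeta)/3$, formula (\ref{geo}) shows that $F$ is a polynomial of degree at most $2N-2$ in $\zeta$. Also $|F(z)|\le F(1)$ on the unit circle. By Bernstein's inequality, the maximum modulus on the unit circle of the derivative of a polynomial is at most the degree times that of the polynomial. Therefore
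$$\mu(R)+1=F'(1)/F(1)\le3(2N-2),$$
and $e_N\le6N-6$. By Theorem \ref{main}, $P(e)\ge\lfloor e/6\rfloor+1$.

Since $\alpha=2N/3+O(1)$, the asymptotic formula for $e_N$ follows from Lemmas \ref{airy} and \ref{comp}. For $e$ large and $N=P(e)$, Theorem \ref{main} gives $e_N\le e<e_{N+1}$, so $e=6N-\omega(48N)^{1/3}+O(1)$. In particular $48N=8e+O(e^{1/3})$, whence $(48N)^{1/3}=2e^{1/3}+O(e^{-1/3})$. Solving for $N$ gives the formula for $P(e)$.
\end{proof}

\begin{example}\label{ex}
For $N=2$, the only polynomial (\ref{R}) is $R=m$, and $\mu(R)=3$. For $N=3$ and $N=4$ we have $k=1$, with $\alpha=1$ and $\alpha=3$ respectively. By (\ref{Rstar}), it is enough to consider $R=\binom m\alpha(m-a)(m-a-1)$ with $a$ an integer. Writing $a=2\alpha+1-t$, one finds
$$\mu(R)=2\alpha+1+\frac{4(\alpha+1)(t+1)}{2(\alpha+1)+t(t-1)}.$$
The maximum over the integers $t$ is $7$ for $\alpha=1$ and $59/5$ for $\alpha=3$. So two, three and four peaks first occur in dimensions $4$, $8$ and $12$, whereas the construction of \cite{PZ} uses dimensions $8$, $20$ and $44$.

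For instance, the weight in $W_{12}$ whose nonzero entries are $w_0=500$, $w_2=250$, $w_5=36$, $w_6=18$ and $w_{12}=1$ has
$$(\widehat w_{12},\dots,\widehat w_0)=(1,12,66,220,495,792,\mathbf{942},936,\mathbf{945},940,\mathbf{946},800,\mathbf{805}).$$
By Lemma \ref{real}, this vector is a limit of rescaled vectors $(f_0,\dots,f_{12})$ of flag Cohen-Macaulay complexes with four peaks.
\end{example}

\end{document}
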